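\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ds}{\,ds}

\title[Geodesic connectedness by direct minimization]{Geodesic connectedness with a causal Killing vector field by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bartolo and Caponio: in a globally hyperbolic spacetime with a complete causal Killing vector field $K$ and a complete spacelike Cauchy hypersurface, two points are joined by a geodesic as soon as they are joined by an $H^1$ curve $\gamma$ with $g(\dot\gamma,K)$ constant. We minimize a single functional, in which the time component of the curve does not appear, and we recover the derivative of that component as the Lagrange multiplier. The metric is not perturbed, and neither limit curve theorems nor the Palais--Smale condition are used. The earlier theorems for timelike and for lightlike $K$ are not needed and follow as special cases.
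\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Consider a globally hyperbolic spacetime $(M,g)$ with a complete Killing vector field $K$ which is causal, so that $K\ne0$ and $g(K,K)\le0$ at every point. Suppose that $M$ has a smooth spacelike Cauchy hypersurface $S$ whose induced metric $g_0$ is complete. Put $I=[0,1]$. The geodesics $\gamma\colon I\to M$ from $p$ to $q$ are the critical points of the energy
\[
E(\gamma)=\frac12\int_0^1g(\dot\gamma,\dot\gamma)\ds
\]
among the $H^1$ curves with these endpoints. Following \cite{BC26}, we call $g(\dot\gamma,K)$ the \emph{Killing charge} of $\gamma$, and we denote by $\mathcal C_K(p,q)$ the set of $H^1$ curves from $p$ to $q$ whose Killing charge is constant almost everywhere. Bartolo and Caponio \cite{BC26} have recently shown that this set contains a geodesic whenever it is non-empty. Our purpose is to give a simpler proof of their theorem.

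For timelike $K$, the idea of restricting $E$ to curves of constant charge goes back to \cite{BeFoGi91,GiaMas91} and, in intrinsic form, to \cite{GiaPic99}. Candela, Flores and S\'anchez \cite{CaFlSa08} deduced the compactness condition of \cite{GiaPic99} from the hypotheses above and obtained geodesic connectedness. The lightlike case was settled by Bartolo, Candela and Flores \cite{BaCaFl17}. Fields of varying causal character were treated in \cite{BC23} under additional assumptions, and in \cite{BC26} in general.

The last three papers all approximate $g$ by metrics $g_\varepsilon$ for which $K$ is timelike. In \cite{BC26}, which contains the only proof of the general case known to us, limit curve theorems first control the causal pasts of $g_\varepsilon$. A refinement of the timelike theory, taken from \cite[Theorem~4.2]{BaCaFl17} and its proof, then provides connecting geodesics of $g_\varepsilon$. These are bounded in $C^1$, uniformly in $\varepsilon$, and one passes to the limit in the geodesic equations.

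We shall work with $g$ alone. Every orbit of $K$ crosses $S$ once and transversally, so the flow of $K$ identifies $M$ with $S\times\R$ in such a way that $K=\partial_t$ and
\begin{equation}\label{metric}
g\bigl((u,\theta),(u,\theta)\bigr)=|u|_0^2+2\omega(u)\theta-\beta\theta^2,\qquad u\in TS,\ \theta\in\R;
\end{equation}
see \cite[Section~2]{BaCaFl17}. Here $|\cdot|_0$ is the norm of $g_0$, while the one-form $\omega$ and the function $\beta\ge0$ are smooth on $S$. We set
\[
b=\sqrt\beta,\qquad \Lambda=\beta+|\omega|_0^2 .
\]
Then $\Lambda>0$, because at a zero of $\Lambda$ the vector $K$ would lie in the kernel of $g$. We take $K$ to be future-directed. As the slices are spacelike, a causal vector $(u,\theta)$ is future-directed exactly when $\theta>0$.

Write $p=(x_0,t_0)$, $q=(x_1,t_1)$ and $\Delta t=t_1-t_0$. If $\gamma=(x,t)\in\mathcal C_K(p,q)$ has charge $c=\omega(\dot x)-\beta(x)\dot t$, and if $v=b(x)\dot t$, then \eqref{metric} gives
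\begin{equation}\label{identity}
\omega(\dot x)=b(x)v+c,\qquad E(\gamma)=\frac12\int_0^1\bigl(|\dot x|_0^2+v^2\bigr)\ds+c\Delta t .
\end{equation}
Thus the energy sees $v$ but not $\dot t$, which is the source of the difficulty where $\beta$ vanishes. We therefore discard $t$ and minimize the last expression over all triples $(x,v,c)$ subject to the first equation. This constraint has a Lagrange multiplier $\lambda\in L^2(I)$. Varying $v$ gives $v=b(x)\lambda$, varying $c$ gives $\int_0^1\lambda\ds=\Delta t$, and varying $x$ gives the geodesic equation with $\dot t=\lambda$. In this way we obtain \cite[Theorem~1]{BC26}, together with a minimizing property of the geodesic.

\begin{theorem}\label{main}
Suppose that the globally hyperbolic spacetime $(M,g)$ has a complete causal Killing vector field $K$ and a smooth spacelike Cauchy hypersurface $S$ which is complete. For $p,q\in M$, the following are equivalent:
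\begin{enumerate}[label=\textup{(\roman*)},leftmargin=1.2cm]
\item\label{main-i} there is a geodesic from $p$ to $q$;
\item\label{main-ii} the set $\mathcal C_K(p,q)$ is non-empty.
\end{enumerate}
When they hold, some geodesic from $p$ to $q$ minimizes $E$ on $\mathcal C_K(p,q)$.
\end{theorem}

Geodesics conserve the Killing charge, so \ref{main-i} implies \ref{main-ii}. The remaining assertions are proved in Section~\ref{proof}.

Several ingredients come from earlier work. Once $v$ is eliminated, our functional is the quantity $U_{\sigma,c}$ of \cite[Lemma~11]{BC26}. It serves there as an upper bound for the perturbed functionals, and is related to their limit in \cite[Remark~18]{BC26}, following a suggestion of S\'anchez. The idea of applying Glaeser's inequality \cite{Glaeser63} to $\beta$ is also due to \cite{BC26}. Lifting a curve in $S$ to a causal curve, in order to use global hyperbolicity, is the device of \cite[Section~5]{CaFlSa08}. Multipliers in $L^2$ for constraints on the velocity are familiar in sub-Riemannian geometry, see \cite{PicTau01}, and control systems were applied to the present problem in \cite{BC23}. What we add is a timelike lift that bounds the charge directly, and the observation that the multiplier rule applies at a minimizer even though $b$ need not be differentiable.

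In Section~\ref{minimizers} we show that a minimizer exists. In Section~\ref{linearization} we prove that the constraint has a surjective strict derivative there. Section~\ref{proof} contains the multiplier rule and the proof of Theorem~\ref{main}, and Section~\ref{consequences} records some consequences. Besides the splitting \eqref{metric}, we take only two facts from causality theory. The sets $J^+(p)\cap J^-(p')$ are compact, by global hyperbolicity. Moreover, in any spacetime, a Lipschitz curve from $p$ to $p'$ whose velocity is future-directed and causal almost everywhere lies in $J^+(p)\cap J^-(p')$; see the appendix on $H^1$ causal curves in \cite{CaFlSa08} (Theorem~5.7 of the arXiv version).

\begin{remark}
Reversing curves exchanges $\mathcal C_K(p,q)$ with $\mathcal C_K(q,p)$ and preserves both geodesics and energy. Hence we may, and do, assume $\Delta t\ge0$.
\end{remark}

\section{The relaxed functional and its minimizers}\label{minimizers}

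\begin{definition}
A triple $(x,v,c)\in H^1(I,S)\times L^2(I)\times\R$ is \emph{admissible} if $x(0)=x_0$, $x(1)=x_1$ and
\begin{equation}\label{constraint}
\omega(\dot x)=b(x)v+c\qquad\text{a.e.\ on }I.
\end{equation}
The \emph{relaxed functional} is
\[
A(x,v,c)=\frac12Y+c\Delta t,\qquad\text{where } Y=\int_0^1\bigl(|\dot x|_0^2+v^2\bigr)\ds .
\]
\end{definition}

Only the term $c\Delta t$ can be negative. The next lemma controls it: a very negative $c$ would produce a very long timelike curve inside a fixed causal diamond.

\begin{lemma}\label{bounds}
Let $a>0$. On the set of admissible triples with $A(x,v,c)\le a$, the quantities $Y$ and $|c|$ are bounded, and the curves $x$ stay in a fixed compact set $\mathcal K\subset S$.
\end{lemma}

\begin{proof}
Let $q'=(x_1,t_1+2)$, and let $\Lambda_*>0$ be an upper bound for $\Lambda$ on the compact set $D=J^+(p)\cap J^-(q')$. Suppose first that $c\le-a$. Define an absolutely continuous curve $z=(x,\tau)$ by
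\[
\tau(0)=t_0,\qquad \dot\tau=1+\frac{|\dot x|_0^2+v^2}{2|c|}.
\]
From $Y/2\le a+|c|\Delta t$ we get $\tau(1)-t_0\le\Delta t+2$. By \eqref{metric} and \eqref{constraint},
\[
g(\dot z,\dot z)=|\dot x|_0^2+v^2+2c\dot\tau-\bigl(v-b(x)\dot\tau\bigr)^2\le-2|c|\qquad\text{a.e.}
\]
So $\dot z$ is future-directed and timelike. Since $|\dot x|_0\le\sqrt{2|c|}\,\dot\tau$, the curve $z$ is Lipschitz when parametrized by $\tau$. It starts at $p$ and can be continued to $q'$ along $K$, hence it lies in $D$. Completing the square in \eqref{metric} gives $-g(\dot z,\dot z)\le\Lambda(x)\dot\tau^2$. Therefore $\sqrt{2|c|}\le\sqrt{\Lambda_*}\,\dot\tau$, and integration yields $2|c|\le\Lambda_*(\Delta t+2)^2$.

Thus, in every case,
\[
-c\le C:=\max\bigl\{a,\tfrac12\Lambda_*(\Delta t+2)^2\bigr\},\qquad Y\le2a+2C\Delta t .
\]
The curve $x$ starts at $x_0$ and has length at most $\sqrt Y$, so the Hopf--Rinow theorem provides $\mathcal K$. Finally, \eqref{constraint} and the Cauchy--Schwarz inequality give $c^2\le Y\max_{\mathcal K}\Lambda$.
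\end{proof}

To work in linear spaces, we embed $S$ smoothly in some $\R^N$ and choose a smooth retraction $\pi\colon U\to S$ of an open neighborhood $U$ of $S$. We extend $g_0$, $\omega$, $\beta$ and $b$ to $U$ by pulling them back under $\pi$. Then $A$ and \eqref{constraint} make sense for curves $x$ in $U$, and neither changes when $x$ is replaced by $\pi\circ x$.

\begin{proposition}\label{existence}
If there is an admissible triple, then $A$ attains its minimum on the set of admissible triples. Every minimizer $(x,v,c)$ satisfies
\begin{equation}\label{vanishing}
v=0\qquad\text{a.e.\ on }\{s\in I:\beta(x(s))=0\}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{bounds}, there is a minimizing sequence $(x_n,v_n,c_n)$ such that $x_n\to x$ uniformly and weakly in $H^1(I,\R^N)$, $v_n\rightharpoonup v$ in $L^2$ and $c_n\to c$, with all the curves lying in a compact subset of $S$. The coefficients $g_0$, $\omega$, $b$ along $x_n$ converge uniformly to those along $x$. Hence \eqref{constraint} passes to the weak limit in $L^2$, and $(x,v,c)$ is admissible. Since continuous non-negative quadratic forms on $L^2$ are weakly lower semicontinuous, we also have $A(x,v,c)\le\liminf A(x_n,v_n,c_n)$.

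If \eqref{vanishing} failed, setting $v=0$ where $\beta(x)=0$ would preserve \eqref{constraint} and decrease $A$.
\end{proof}

\section{Linearization of the constraint}\label{linearization}

We begin with a classical consequence of Glaeser's inequality.

\begin{lemma}\label{glaeser}
Every compact subset of $U$ has a neighborhood on which $b$ is Lipschitz.
\end{lemma}

\begin{proof}
After multiplication by a cut-off function, $\beta$ is a smooth non-negative function on $\R^N$ whose Hessian has norm at most some $m>0$. By Taylor's formula,
\[
0\le\beta\bigl(y-\nabla\beta(y)/m\bigr)\le\beta(y)-|\nabla\beta(y)|^2/(2m),\qquad y\in\R^N.
\]
So, for each $\delta>0$, the gradient of $\sqrt{\beta+\delta}$ has norm at most $\sqrt{m/2}$. Now let $\delta\to0$.
\end{proof}

A map $G$ between Hilbert spaces, defined near $0$, is \emph{strictly differentiable at $0$} if there is a bounded linear map $G'$ such that the Lipschitz constant of $G-G'$ on the ball of radius $r$ about $0$ tends to $0$ with $r$. Every $C^1$ map has this property, by the mean value inequality.

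Fix a minimizer $(x,v,c)$ of $A$. Let $X=H^1_0(I,\R^N)\times L^2(I)\times\R$, where the first factor carries the norm $\|\dot\xi\|_{L^2}\ge\|\xi\|_{L^\infty}$. For $(\xi,w,k)$ near $0$ in $X$, set
\[
F(\xi,w,k)=\omega_{x+\xi}(\dot x+\dot\xi)-b(x+\xi)(v+w)-(c+k)\in L^2(I).
\]
Let $L$ be a Lipschitz constant for $b$ near $x(I)$. Put $\ell_s=db_{x(s)}$ if $\beta(x(s))>0$, and $\ell_s=0$ otherwise. Then $\ell$ is measurable and $|\ell|\le L$. Since $d\beta$ vanishes at the zeros of $\beta$, which are minima,
\begin{equation}\label{chain}
2b(x)\,\ell=d\beta_x\qquad\text{on all of }I.
\end{equation}

\begin{lemma}\label{strict}
The map $F$ is strictly differentiable at $0$, and
\begin{equation}\label{derivative}
F'(\xi,w,k)=\omega_x(\dot\xi)+(\partial_\xi\omega)_x(\dot x)-v\,\ell(\xi)-b(x)w-k,
\end{equation}
where $\partial_\xi$ is the directional derivative in $\R^N$.
\end{lemma}

\begin{proof}
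The first and last terms of $F$ are $C^1$, because $\omega$ is smooth and $H^1$ embeds in $C^0$. For the middle term, write
\[
b(x+\xi)(v+w)=b(x)v+v\,\ell(\xi)+b(x)w+R_1+R_2,
\]
where
\[
R_1=\bigl(b(x+\xi)-b(x)\bigr)w,\qquad R_2=\bigl(b(x+\xi)-b(x)-\ell(\xi)\bigr)v .
\]
On the ball of small radius $r$ in $X$, the map $R_1$ has Lipschitz constant at most $2Lr$. The map $R_2$ has Lipschitz constant at most $\|m_rv\|_{L^2}$, where $m_r(s)$ is the Lipschitz constant of
\[
\eta\longmapsto b(x(s)+\eta)-\ell_s(\eta)\qquad\text{on }\{\eta\in\R^N:|\eta|\le r\}.
\]
The function $m_r$ is measurable, being a supremum of countably many difference quotients, and $m_r\le2L$. If $\beta(x(s))>0$, then $b$ is smooth near $x(s)$, so $m_r(s)\to0$ as $r\to0$. At almost every other $s$ we have $v(s)=0$, by \eqref{vanishing}. Hence $\|m_rv\|_{L^2}\to0$ by dominated convergence.
\end{proof}

\begin{lemma}\label{onto}
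The operator $F'\colon X\to L^2(I)$ is surjective.
\end{lemma}

\begin{proof}
Let $\omega^\sharp$ be the vector field on $S$ with $g_0(\omega^\sharp,\cdot)=\omega$. For $\rho\in H^1_0(I)$, formula \eqref{derivative} gives
\[
F'\bigl(\rho\,\omega^\sharp(x),-b(x)\dot\rho,k\bigr)=\Lambda(x)\dot\rho+h\rho-k,
\]
where
\[
h=\omega_x\Bigl(\frac{d}{ds}\,\omega^\sharp(x)\Bigr)+(\partial_{\omega^\sharp}\omega)_x(\dot x)-v\,\ell\bigl(\omega^\sharp(x)\bigr)\in L^2(I).
\]
Given $\varphi\in L^2(I)$, the linear equation $\Lambda(x)\dot\rho+h\rho=\varphi+k$ with $\rho(0)=0$ has the $H^1$ solution
\[
\rho(s)=e^{-P(s)}\int_0^se^{P}\,\frac{\varphi+k}{\Lambda(x)},\qquad P(s)=\int_0^s\frac{h}{\Lambda(x)} .
\]
The value $\rho(1)$ is an affine function of $k$ with positive slope, so it vanishes for a suitable $k$. Thus $\varphi$ is in the range of $F'$.
\end{proof}

\section{The multiplier rule and proof of Theorem~\ref{main}}\label{proof}

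We use the multiplier rule in the form that follows from the Lyusternik--Graves theorem \cite{Graves50}. In Hilbert spaces its proof is brief, and we recall it.

\begin{lemma}\label{multiplier}
Let $X$ and $H$ be Hilbert spaces. Let $f$ and $F$ be defined near $0\in X$, with values in $\R$ and $H$ respectively, and strictly differentiable at $0$. Assume that $F(0)=0$, that $F'$ is surjective, and that $0$ is a local minimizer of $f$ on $F^{-1}(0)$. Then there is $\lambda\in H$ such that $f'\zeta+\langle\lambda,F'\zeta\rangle=0$ for all $\zeta\in X$.
\end{lemma}

\begin{proof}
Suppose that $f'$ does not vanish on $\ker F'$. Then the derivative of $G=(f-f(0),F)$ maps $X$ onto $\R\times H$, and so has a bounded right inverse $R$. The map $\Psi(u)=u-G(Ru)$ vanishes at $0$ and is $\frac12$-Lipschitz near $0$. For small $\delta>0$, the map $u\mapsto(-\delta,0)+\Psi(u)$ is therefore a contraction of the ball $\|u\|\le2\delta$ into itself. Its fixed point satisfies $G(Ru)=(-\delta,0)$, which contradicts local minimality.

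Hence $f'$ vanishes on $\ker F'$, so $f'=f'R_0F'$ for a bounded right inverse $R_0$ of $F'$. Take for $\lambda$ the vector representing $-f'R_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume \ref{main-ii}. By \eqref{identity} there is an admissible triple, so Proposition~\ref{existence} gives a minimizer $(x,v,c)$. Define $X$ and $F$ as in Section~\ref{linearization}, and consider the $C^1$ function $f(\xi,w,k)=A(x+\xi,v+w,c+k)$. If $F(\xi,w,k)=0$, then $(\pi\circ(x+\xi),v+w,c+k)$ is admissible, and $A$ takes the value $f(\xi,w,k)$ on it. Thus $0$ minimizes $f$ on $F^{-1}(0)$. By Lemmas~\ref{strict}, \ref{onto} and~\ref{multiplier}, there is $\lambda\in L^2(I)$ such that
\begin{equation}\label{lagrange}
f'(\xi,w,k)+\int_0^1\lambda\,F'(\xi,w,k)\ds=0\qquad\text{for all }(\xi,w,k)\in X.
\end{equation}

For $\xi=0$ this reads $\int_0^1(v-b(x)\lambda)w\ds+k\bigl(\Delta t-\int_0^1\lambda\ds\bigr)=0$, whence
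\[
v=b(x)\lambda,\qquad\int_0^1\lambda\ds=\Delta t .
\]
Set $t(s)=t_0+\int_0^s\lambda$. Then $\gamma=(x,t)$ is an $H^1$ curve from $p$ to $q$, and \eqref{constraint} says that its Killing charge is $c$. Consequently the first variation of $E$ at $\gamma$ in a direction $(0,\theta)$, with $\theta\in H^1_0(I)$, is
\[
\int_0^1\bigl(\omega(\dot x)-\beta(x)\dot t\bigr)\dot\theta\ds=c\int_0^1\dot\theta\ds=0 .
\]

Next take $w=0$ and $k=0$ in \eqref{lagrange}. By \eqref{chain} we have $\lambda v\,\ell=\lambda^2b(x)\,\ell=\frac12\dot t^{\,2}d\beta_x$, so
\[
\int_0^1\Bigl(g_0(\dot x,\dot\xi)+\tfrac12(\partial_\xi g_0)(\dot x,\dot x)+\bigl(\omega(\dot\xi)+(\partial_\xi\omega)(\dot x)\bigr)\dot t-\tfrac12d\beta(\xi)\,\dot t^{\,2}\Bigr)\ds=0 .
\]
For $\xi$ tangent to $S$ along $x$, the left-hand side is, by \eqref{metric}, the first variation of $E$ at $\gamma$ in the direction $(\xi,0)$. Hence $\gamma$ is a critical point of $E$, that is, a geodesic. (As usual, in local coordinates the weak Euler--Lagrange equation makes $g_{ij}(\gamma)\dot\gamma^j$ absolutely continuous. Since $g$ is non-degenerate, $\gamma$ is $C^1$, and then $C^2$ by the same equation.)

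Finally, let $\tilde\gamma=(\tilde x,\tilde t)\in\mathcal C_K(p,q)$ have charge $\tilde c$. By \eqref{identity},
\[
E(\gamma)=A(x,v,c)\le A\bigl(\tilde x,b(\tilde x)\dot{\tilde t},\tilde c\bigr)=E(\tilde\gamma).\qedhere
\]
\end{proof}

\section{Consequences and an example}\label{consequences}

The argument also recovers \cite[Corollaries~17 and~20]{BC26}. Indeed, the admissible pairs of that paper are exactly the pairs $(x,c)$ which occur in some admissible triple.

\begin{corollary}\label{triples}
Under the hypotheses of Theorem~\ref{main}, there is a geodesic from $(x_0,t_0)$ to $(x_1,t_1)$ if and only if there is an admissible triple for $x_0,x_1$. In particular, this property does not depend on $t_0$ and $t_1$.
\end{corollary}

\begin{proof}
Admissible triples for $x_0,x_1$ correspond to those for $x_1,x_0$ under $(x,v,c)\mapsto(x(1-\cdot),-v(1-\cdot),-c)$, so we may still assume $\Delta t\ge0$. A geodesic gives an admissible triple by \eqref{identity}. Conversely, in Section~\ref{proof} condition~\ref{main-ii} served only to produce such a triple.
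\end{proof}

\begin{remark}
If $K$ is timelike, every $H^1$ curve $x$ from $x_0$ to $x_1$ gives the admissible triple $(x,\omega(\dot x)/b(x),0)$. Hence $M$ is geodesically connected, which is \cite[Theorem~1.1]{CaFlSa08}. If $K$ is lightlike, Theorem~\ref{main} gives \cite[Theorem~1.2]{BaCaFl17}, because a $C^1$ curve whose charge never vanishes can be reparametrized to have constant charge (see \cite[Corollary~19]{BC26}). In both cases $b$ is smooth and $F$ is $C^1$, so Lemma~\ref{glaeser} and the estimates in Lemma~\ref{strict} can be omitted.
\end{remark}

\begin{example}
Lemma~\ref{onto} depends on letting the charge vary. Take the Euclidean line $S=\R$ with $\omega=dx$ and $\beta=0$. Then $F'(\xi,w,k)=\dot\xi-k$. With $k=0$ the range consists only of the functions of mean zero, and the constants are supplied by $k$. In the language of sub-Riemannian geometry, every admissible curve in this example is abnormal for the problem with $c$ fixed, and none is abnormal once $c$ is free.
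\end{example}

\end{document}
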